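\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\finedimo}{{\hfill\hbox{$\square$}\vspace{2pt}}}
\newcommand{\Int}{\mathop{\rm Int}\nolimits}

\begin{document}

\title{A single move relating the full Mom-structures\\ of a $3$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Pervova proved that two families of moves relate the full
weak protoMom-structures internal on a $3$-manifold, and asked for
moves relating genuine Mom-structures, in which every $1$-handle has
valence at least $2$. We show that one move, supported in a
tetrahedron, connects all the full genuine structures without ever
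leaving this class. We also find the least number of steps at which
the underlying submanifold must be changed, and we show that this
submanifold can be kept hyperbolic if it is hyperbolic at both ends.
Finally, with the help of Pervova's M-moves we connect all the
non-empty genuine structures, full or not, and we deduce that her
theorem holds without the fullness hypothesis.
\end{abstract}

\section*{Introduction}

The subject of this paper is the set of all \emph{Mom-structures}
internal on a given $3$-manifold $N$. Such a structure is a
submanifold $M\subset N$, whose complement consists of solid tori and
cusps, built from a thickened torus by attaching $1$-handles and
$2$-handles. Each $2$-handle is required to pass along the $1$-handles
exactly three times, and each $1$-handle to be passed at least twice.
The notion is due to Gabai, Meyerhoff, and Milley~\cite{Mom1}, and it
underlies the determination of the closed hyperbolic $3$-manifold of
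least volume~\cite{Mom2,Mom3}. The structures that matter most in that
work are the \emph{full} ones, whose handles cut the torus into discs.

Pervova~\cite{Per} allowed the torus to be any closed surface without
spherical components, and called the resulting objects
\emph{protoMom-structures}. Her main theorem concerns the wider class
of \emph{weak} structures, where nothing is asked of the $1$-handles.
It states that any two full weak structures internal on $N$ are
related by M-moves, which exchange one $2$-handle for another, and
C-moves, which create or cancel a $1$-handle of valence $1$. Since
M-moves do not alter the number of handles, while every C-move
involves a structure that is not genuine, her sequences cannot in
general remain among genuine structures. The problem of finding moves
that do is left open in the closing remark of~\cite{Per}, and we know
of no later work on it.

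We solve this problem with a single move, the \emph{$(1\to2)$-move}.
It glues a tetrahedron onto two adjacent triangles of the structure,
removes one of them, and adds the two free faces of the tetrahedron.
Our main result (Theorem~\ref{main:thm}) is that \emph{any two full
genuine protoMom-structures internal on $N$ are related by this move
and its inverse, through full genuine structures}. There are no
exceptional manifolds or structures. The move changes $M$ only when
the two triangles are opposite sides of one $2$-handle, in which case
it drills out a knot, and we compute exactly how many moves of this
kind are needed. In particular, none is needed for two structures on
the same $M$. Moreover, structures with hyperbolic $M$ can be joined
through structures with hyperbolic $M$ (Corollary~\ref{hyp:cor}).

The $(1\to2)$-move preserves fullness, so it cannot suffice for
arbitrary structures. We prove that together with the M-moves it
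relates all the non-empty genuine ones (Theorem~\ref{nonfull:thm}).
This gives the main theorem of~\cite{Per} with the fullness hypothesis
removed (Corollary~\ref{weak:cor}).

The model for these statements is the theorem of Matveev and
Piergallini~\cite{Ma88,Pier} on the $(2\to3)$-move for triangulations.
Its closest refinement to ours is due to Segerman~\cite{Seg}, who
avoids edges of degree one; see also~\cite{KSS} for essential
triangulations. The valence of a $1$-handle only counts the triangles
retained in the structure, so these results do not control it. In
contrast with~\cite{Per} we make no use of ideal triangulations of
$N$, and we start instead from the Reidemeister--Singer theorem. Two
devices are borrowed. Cutting $2$-handles into triangles comes
from~\cite{Mom1}. Creating a small fold and then carrying it to the
required place imitates the treatment of the lune move
in~\cite{Mabook} and~\cite{Seg}.

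Section~\ref{prelim:sec} sets up the terminology and defines the move.
In Section~\ref{poly:sec} we express flips, handle slides, and finger
moves in terms of it, and Section~\ref{curves:sec} supplies two facts
on curves in surfaces. The main results are stated and proved in
Section~\ref{main:sec}. All manifolds and maps are piecewise linear.

\section{Preliminaries and main definitions}\label{prelim:sec}

We fix a compact connected orientable $3$-manifold $N$ and a non-empty
union $\Sigma$ of components of $\partial N$. We assume that $\Sigma$
contains no spheres and that $\partial N\setminus\Sigma$ consists of
tori. The moves of~\cite{Per} are studied there for
$\Sigma=\partial N$; allowing further cusps, as in~\cite{Mom1}, costs
nothing.

\paragraph{Handle structures and protoMom-structures}
By a \emph{handle structure internal on $N$} we mean a decomposition
$\Delta$ of a submanifold $M\subset N$ into a collar
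$\Sigma\times[0,1]$ of $\Sigma=\Sigma\times\{0\}$, some $1$-handles,
and some $2$-handles. We require that $M\cap\partial N=\Sigma$ and
that the closure of $N\setminus M$ consist of solid tori and of
collars of the components of $\partial N\setminus\Sigma$. Structures
are considered up to isotopy of $N$.

The surface $\partial M\setminus\Sigma$ is the \emph{lateral boundary}.
It is non-empty, because there are no $3$-handles. The cores of the
solid tori form the \emph{core link} of $\Delta$, which determines $M$
up to isotopy. We call a link in $\Int N$ \emph{allowed} unless it is
empty and $\Sigma=\partial N$; thus core links are allowed. If there
are $m$ $1$-handles and $n$ $2$-handles, the equality
$\chi(M)=\chi(\partial M)/2$ gives
\begin{equation}\label{euler:eq}
m=n+\chi(\Sigma)/2\leqslant n.
\end{equation}
The \emph{valence} of a $2$-handle is the number of times it passes
along $1$-handles, and that of a $1$-handle is the number of times
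$2$-handles pass along it.

\begin{defn}[\cite{Mom1,Per}]
A handle structure is a \emph{weak protoMom-structure} if its
$2$-handles have valence $3$. It is a \emph{protoMom-structure} if,
moreover, its $1$-handles have valence at least $2$; for emphasis we
then call it \emph{genuine}. A \emph{Mom-structure} is a genuine
structure for which $\Sigma$ is a torus.
\end{defn}

We say that a structure is \emph{empty} if it has no handles. This can
only happen if $N$ is a solid torus or a thickened torus.

\paragraph{Diagrams}
Let $F$ be the boundary component other than $\Sigma$ of the union of
the collar and the $1$-handles. It is a Heegaard surface of $M$, and
in particular it is connected. Let $a\subset F$ be the union of the
belt circles of the $1$-handles, and $b\subset F$ the union of the
attaching circles of the $2$-handles. The valence of a handle is the
number of crossings on its curve, and we often use one letter for a
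handle and its curve. Once $M$ and $F$ are given, the \emph{diagram}
$(a,b)$ determines $\Delta$. An isotopy of the pair $(a,b)$ in $F$
does not change $\Delta$, whereas an isotopy of $b$ alone generally
does. Isotoping $a$ has the same effect as applying the inverse
isotopy to $b$.

The components of $F\setminus(a\cup b)$ are the \emph{lakes}; they are
homeomorphic to the interiors of the lakes of~\cite{Mom1,Per}. The
structure is \emph{full} if all lakes are discs, and then $a\cup b$ is
connected. We write $d(\Delta)$ for the sum of the first Betti numbers
of the lakes. The crossings divide the curves into \emph{$a$-edges}
and \emph{$b$-edges}. Each edge has two sides, which we call
\emph{shores}, so $a$-shores and $b$-shores alternate along the
boundary of a lake.

A $2$-handle meets the lateral boundary in two discs, its \emph{caps},
corresponding to the two sides of its curve. An $a$-edge corresponds
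to a \emph{strip} of the lateral boundary that lies on a $1$-handle
and joins two caps (possibly equal). We picture a $1$-handle as an edge
with its ends on $\Sigma$, and a $2$-handle of valence $v$ as a
$v$-gon, whose sides are its crossings and whose corners are its
$b$-edges.

If all curves have positive valence, the \emph{excess} of a component
$\Gamma$ of the graph $a\cup b$ is the sum of the numbers $v-2$, where
$v$ ranges over the valences of the $a$-curves in $\Gamma$.

\paragraph{Operations on diagrams}
We will use three operations that do not change $M$.
\begin{itemize}
\item Let $y$ be an arc joining distinct $b$-curves $\alpha$ and
$\beta$, with interior disjoint from $b$. The \emph{slide of $\alpha$
over $\beta$ along $y$} replaces $\alpha$ by the boundary circle of a
thin neighbourhood of $\alpha\cup y\cup\beta$ that runs along $y$.
If $y$ is an $a$-edge, the new curve loses the two crossings at the
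ends of $y$. Slides of $a$-curves are defined in the same way.
\item A \emph{subdivision} cuts a $2$-handle in two by a new $1$-handle
of valence $2$, placed along a diagonal joining two non-adjacent
corners. It affects neither the excess nor the topology of the lakes.
A \emph{triangulation} of $\Delta$ is obtained by subdividing until
all $2$-handles have valence~$3$.
\item Let $\eta$ be an arc in a lake from a $b$-shore to an $a$-shore.
The \emph{finger move} along $\eta$ drags $b$ along $\eta$ and across
$a$, creating two crossings. We denote the result by $\Delta_\eta$. It
does not change if the ends of $\eta$ are moved along their shores.
Topologically, the lake is cut along $\eta$, a bigon is created, and
the other lakes stay the same.
\end{itemize}
A \emph{stabilization} adds a cancelling pair of handles inside a
lake. We rely on the following classical facts.

\begin{thm}\label{RS:thm}
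Consider two handle structures on the same $M$.
\begin{enumerate}
\item \emph{(Reidemeister--Singer, see~\cite[Section 7]{Scha}.)} After
some stabilizations their Heegaard surfaces become isotopic in $M$.
\item \emph{(\cite[Appendix B]{Bon}.)} If their Heegaard surfaces
coincide, then their systems of $a$-curves are related by slides and
isotopies, and so are their systems of $b$-curves.
\end{enumerate}
\end{thm}

\paragraph{M-moves and C-moves}
We recall the moves of~\cite{Per} on weak structures. For a
\emph{C-move} one takes an arc in the lateral boundary that misses the
$2$-handles, runs along a $1$-handle, crosses a lake, and runs along a
$1$-handle once more. One adds a $1$-handle parallel to this arc and
the triangle that they cobound. The inverse is also called a C-move.
For an \emph{M-move} one takes a simple closed curve $\ell$ in the
lateral boundary that misses the $2$-handles, passes three times along
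$1$-handles, and bounds a disc outside $M$. If $\ell$ runs next to a
$2$-handle $\alpha$ along some $1$-handle, the move replaces $\alpha$
by a $2$-handle attached along $\ell$. It is \emph{admissible} if the
result is again a weak structure internal on $N$.

\paragraph{The $(1\to2)$-move}
Let $\Delta$ be a genuine structure, and let $y$ be a strip on a
$1$-handle $H$ joining two distinct caps $h$ and $h'$. Denote by
$\alpha$ and $\beta$ the $2$-handles containing $h$ and $h'$. If
$\alpha\neq\beta$, assume that $H$ has valence at least $3$. The disc
$h\cup y\cup h'$ is a union of two triangles, so we can glue to it,
outside $M$, a truncated tetrahedron. One edge and two faces of this
tetrahedron are free.

\begin{defn}\label{move:def}
The \emph{$(1\to2)$-move at $y$} removes $\alpha$, and adds the free
edge as a $1$-handle and the two free faces as $2$-handles. It is a
\emph{sliding move} if $\alpha\neq\beta$ and a \emph{drilling move} if
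$\alpha=\beta$. We use the same names for the inverse moves when no
confusion can arise.
\end{defn}

Equivalently, $\alpha$ is replaced by a quadrilateral attached along
the boundary $\ell$ of a neighbourhood of $h\cup y\cup h'$, subdivided
by the diagonal joining the corners of $h$ and $h'$ opposite to $y$.

\begin{lemma}\label{move:lem}
The $(1\to2)$-move yields a genuine structure internal on $N$, it
preserves $d(\Delta)$, and it is a C-move followed by an admissible
M-move. Furthermore:
\begin{enumerate}
\item A sliding move preserves the core link. It amounts to the slide
of $\alpha$ over $\beta$ along $y$, followed by a subdivision.
\item A drilling move adds one component to the core link, namely the
knot formed by the $a$-edge $y$ and a chord of the core disc of
$\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding the new handles cuts a ball $B$ off the complement of $M$, and
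$M\cup B$ together with the new handles is isotopic to $M$. If
$\alpha\neq\beta$, removing $\alpha$ merges $B$ with the complementary
region on the other side of $\alpha$, which gives (1). In this case
$H$ loses one passage, the other two sides of $\beta$ gain one each,
and the new $1$-handle has valence $2$. If $\alpha=\beta$, then
$B\cup\alpha$ is a solid torus whose core is the knot in (2). In this
case $\ell$ passes along each side of $\alpha$, and along one of them
twice. So the result is always genuine. Adding the free edge and one
free face is a C-move, and exchanging $\alpha$ for the other free face
is an M-move.

The curve $\ell$ cuts four discs off the lakes, one at each vertex of
the tetrahedron. Removing $\alpha$ then joins lakes across its three
corners. For a sliding move, three of the discs get attached, each
along one arc, to lakes outside the tetrahedron. For a drilling move,
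$y$ joins opposite sides of $\alpha$, so $\alpha$ passes along $H$ in
the same direction at the two ends of $y$. The vertices can then be
numbered so that $\alpha$ identifies the face $012$ with the face
$123$, in this order, and the four discs are joined in a chain. In
both cases the only topological effect on the lakes is to add a disc.
\end{proof}

\begin{lemma}\label{excess:lem}
Every non-empty genuine structure can be transformed by
$(1\to2)$-moves into one whose diagram has a component of excess at
least $3$. For a full structure, sliding moves suffice.
\end{lemma}

\begin{proof}
By~\eqref{euler:eq} the total excess $3n-2m$ is positive, so some
$1$-handle $H$ has valence at least $3$. A move at a strip of $H$
raises the excess of its component by one. It is therefore enough to
find one such move.

If $H$ meets two distinct $2$-handles, some strip of $H$ joins two
distinct $2$-handles, and a sliding move applies. Otherwise $H$ meets
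a single $2$-handle $\alpha$, and has valence $3$. Two of the three
crossings have the same sign. The $a$-edge between them joins opposite
sides of $\alpha$, so a drilling move applies.

The second case cannot occur for a full structure. Indeed, $a$ and $b$
would be single curves with three crossings (compare~\cite{AH}).
Orient them so that they induce the same cyclic order on the
crossings. Up to the orientation of $F$ the signs are $(+,+,+)$ or
$(+,+,-)$, and they determine a neighbourhood of $a\cup b$. Both
patterns occur in the torus with discs as complementary regions: take
the curves $(1,0)$ and $(1,3)$, or apply a finger move to the curves
$(1,0)$ and $(0,1)$. Hence $F$ would be a torus, whereas
$\chi(F)=\chi(\Sigma)-2<0$.
\end{proof}

\section{Sliding moves and polygonal structures}\label{poly:sec}

In this section $M$ is fixed. We show that the standard operations on
diagrams can be carried out by sliding moves, as long as the excess is
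not too small.

\subsection{Flips and slides}

Suppose that a $1$-handle $H$ of valence $2$ in a genuine structure
meets two distinct $2$-handles. These form a quadrilateral $Q$ with
diagonal $H$. The \emph{flip} of $H$ replaces it by the other diagonal.

\begin{prop}\label{flip:prop}
If the component $\Gamma$ containing $H$ has excess at least $3$, then
the flip of $H$ is a composition of sliding moves and their inverses.
\end{prop}

\begin{proof}
(1) Assume first that some strip on a $1$-handle of valence at least
$3$ joins $Q$ to a $2$-handle $\gamma$ not in $Q$. Label the corners
so that $Q=0123$, $\gamma=01p$, the strip lies along $01$, and $H=02$.
The strip, the adjacent cap of $\gamma$, and the adjacent cap of $Q$
form a disc in the lateral boundary. Glue to this disc, outside $M$, a
pyramid with base $Q$ and apex $p$. Listing only the triangles of the
structure that lie in the pyramid, we have three sliding moves
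\begin{align*}
\{01p,012,023\}&\longrightarrow\{02p,12p,012,023\}\\
&\longrightarrow\{02p,12p,03p,23p,012\}
\longleftarrow\{01p,12p,23p,03p\}.
\end{align*}
The first uses the tetrahedron $012p$ and removes $01p$. The second
uses $023p$ and removes $023$. The third, read from right to left,
uses $012p$ and removes $01p$.

Each of the edges $02$, $2p$, $3p$, when present, lies in at least two
of the listed triangles. Each of the edges $01$, $12$, $23$, $30$,
$0p$, $1p$ lies in at least one triangle of every list. In the first
list it lies in exactly one, except for $01$, which lies in two. Thus,
whatever the identifications among these six edges, the only old
$1$-handle whose valence can fall below its initial value is that of
$01$, and it falls by at most one. So all four structures are genuine.

The last structure is invariant under the exchange
$0\leftrightarrow1$, $2\leftrightarrow3$. It is therefore reached in
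the same way from the diagonal $13$, which settles this case.

\medskip\noindent
(2) In general, $\Gamma$ contains a $1$-handle $H_0$ of valence at
least $3$ that meets a $2$-handle not in $Q$. For otherwise such
$1$-handles would only be passed by the four sides of $Q$, and the
excess would be at most $2$. Take a chain
$H_0,\beta_1,H_1,\ldots,\beta_k,H_k$ of successively incident $1$- and
$2$-handles, with no $\beta_i$ in $Q$ and with $H_k$ incident to $Q$.
Choose $H_0$ and the chain so that $k$ is least. We use induction on
$k$. If $k=0$, some strip of $H_0$ is as in~(1).

Let $k>0$. Then $H_0$ does not meet $Q$, and $H_1\neq H_0$. In
particular $\beta_1$ passes at most twice along $H_0$, so some strip
of $H_0$ joins $\beta_1$ to a different $2$-handle $\gamma$. By
minimality $\gamma$ is none of the $\beta_i$. Perform the sliding move
at this strip that removes $\gamma$. Now $H_1$ has valence at least
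$3$ and still meets $\beta_1$, so $k$ has decreased. The move does not
involve $Q$ and can be made both before and after the flip. The
induction hypothesis gives the conclusion.
\end{proof}

\begin{defn}
A \emph{polygonal structure} is a handle structure whose $1$-handles
have valence at least $2$ and whose $2$-handles have valence at least
$3$, together with a component $\Gamma$ of $a\cup b$ that has excess
at least $3$ and contains all the $b$-curves of valence greater than
$3$. Two polygonal structures are \emph{equivalent}, written
$\Delta\sim\Delta'$, if their triangulations are related by sliding
moves and their inverses.
\end{defn}

The triangulations of a polygon are connected by flips, so by
Proposition~\ref{flip:prop} the choice of triangulations is
irrelevant. In particular, a polygonal structure is equivalent to its
subdivisions. By Lemma~\ref{move:lem}, equivalent structures have the
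same value of $d$. For the rest of this section $\Delta$ is polygonal
and all operations take place on $\Gamma$. For a full structure we
have $\Gamma=a\cup b$.

\begin{lemma}\label{slide:lem}
Let $y$ be an $a$-edge that joins distinct $b$-curves $\alpha$ and
$\beta$ and lies on a curve of valence at least $3$. Sliding $\alpha$
over $\beta$ along $y$ gives a polygonal structure equivalent to
$\Delta$.
\end{lemma}

\begin{proof}
Only the curve containing $y$ loses a crossing, and the excess grows,
so the result is polygonal. If $\beta$ is a triangle, triangulate
$\Delta$. The sliding move at $y$ then produces a triangulation of the
result. Otherwise subdivide $\beta$ into $\beta_1$, which meets $y$,
and $\beta_2$. Slide $\alpha$ over $\beta_1$ along $y$. The belt circle
of the diagonal now has valence $3$, and one of its edges joins the
new curve to $\beta_2$. Sliding along this edge gives a subdivision of
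the desired structure. We conclude by induction on the valence of
$\beta$.
\end{proof}

\subsection{Finger moves}

Let $x,y,z,w$ be consecutive shores of a lake, with $x$ and $z$ on $b$.
The \emph{short finger move} determined by them is the finger move
along an arc from $x$ to $w$ parallel to $y\cup z$. We denote by $u_1$,
$u_2$, $u_3$ the crossings between $x$ and $y$, between $y$ and $z$,
and between $z$ and $w$. All valences are at least $2$, so
$u_1\neq u_2\neq u_3$.

\begin{lemma}\label{short:lem}
Suppose that $y$ lies on a curve of valence at least $3$ and that
either
\begin{enumerate}
\item[(a)] $x$ and $z$ lie on distinct curves, or
\item[(b)] they lie on the same curve, of valence at least $4$, and
$u_1\neq u_3$.
\end{enumerate}
Then the short finger move yields a structure equivalent to $\Delta$.
\end{lemma}

\begin{proof}
If the curve containing $z$ is not a triangle, subdivide it so as to
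cut off the triangle with corner $z$ and sides $u_2,u_3$. Replace $x$
by its part adjacent to $y$ if it has been split. We may thus assume
that $z$ lies on a triangle $\beta$, and $x$ on a curve
$\alpha\neq\beta$.

Take a thin collar $\beta\times[0,1]$ of $\beta=\beta\times\{0\}$ on
the side of $z$. It meets $a$ in three vertical segments: $s_0\subset
y$, $s_1\subset w$, and $s_2$. Slide $\alpha$ over $\beta$ along $y$.
The new curve comes down beside $y$, crosses $s_1$ and $s_2$ at height
$1/2$, and goes back up on the other side of $y$. The $a$-curve
containing $s_2$ has valence at least $3$: it has gained a crossing,
and it has lost one only if it contains $y$. So
Lemma~\ref{slide:lem} lets us slide the new curve over $\beta$ again,
along the lower half of $s_2$.

The resulting curve comes down beside $y$, crosses $s_1$ at height
$1/2$, turns before $s_2$, and crosses $s_1$ and $s_0$ at height
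$1/4$. It then goes back up beside $y$ with no further crossing. After
moving its crossing with $s_0$ along $y$ to $u_1$, we recognize it as
$\alpha$ with the required finger.
\end{proof}

We call $\Delta$ \emph{ample} if in $\Gamma$ all the $a$-curves have
valence at least $3$ and all the $b$-curves have valence at least $4$.

\begin{lemma}\label{ample:lem}
Every polygonal structure can be transformed by short finger moves
into an equivalent ample one.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ contains an $a$-curve of valence $2$. It is
connected and has positive excess, so some $b$-edge $z$ joins a
crossing $u_2$ on an $a$-curve of valence at least $3$ to a crossing
$u_3$ on one of valence $2$. The two sides of $z$ give two quadruples
$x,y,z,w$. The corresponding points $u_1$ are the two neighbours of
$u_2$ on its $a$-curve, so they differ from each other and from $u_3$.
If the curve containing $z$ is a triangle, at most one of them lies on
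it. Hence Lemma~\ref{short:lem} applies on at least one side, and it
raises the valence of the $a$-curve through $u_3$ to $4$.

Once all $a$-curves in $\Gamma$ have valence at least $3$, let
$\alpha\subset\Gamma$ be a triangle. It is not the only $b$-curve in
$\Gamma$, since the excess is at least $3$. So some $a$-edge $y$ joins
it to a different $b$-curve. Lemma~\ref{short:lem}(a), with $x$ on
$\alpha$, raises the valence of $\alpha$ to $5$.
\end{proof}

\begin{prop}\label{finger:prop}
If $\Delta$ is full and ample, then for every finger move the structure
$\Delta_\eta$ is full, ample, and equivalent to $\Delta$.
\end{prop}

\begin{proof}
Only the equivalence needs proof. Let $x_0$ be the shore on which
$\eta$ starts. The ends of $\eta$ divide the boundary of its lake,
which is a disc, into two arcs. At least one of these avoids the shore
opposite to $x_0$. List the shores met by this arc as
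$x_0,y_0,x_1,y_1,\ldots,x_i,y_i$.

If both ends of $y_0$ lie on the same $b$-curve, separate them by a
diagonal, which is possible because that curve has valence at least
$4$. Then move the start of $\eta$ next to $y_0$ and relabel the
shores. If $i=0$, let $x_1,y_1$ be the next two shores. Now $x_0$ and
$x_1$ lie on distinct curves, $y_0$ lies on a curve of valence at
least $3$, and none of the listed $x_j$ with $j>0$ is opposite
to~$x_0$.

Let $\Delta_j$ be obtained by the finger move along an arc $\eta_j$
from $x_0$ to $y_j$ in the lake. Lemma~\ref{short:lem} gives
$\Delta_1\sim\Delta$, so it remains to prove that
$\Delta_j\sim\Delta_{j+1}$ for $0\leqslant j<\max(i,1)$. Choose
$\eta_j$ and $\eta_{j+1}$ disjoint and ending near the two ends of
$x_{j+1}$, and let $\Delta'$ be obtained by making both finger moves.

In $\Delta_j$ we find four consecutive shores: one flank of the finger,
a part of $y_j$, the unchanged shore $x_{j+1}$, and (a part of)
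$y_{j+1}$. The second lies on a curve of valence at least $4$, and the
curve with the finger has valence at least $5$. Also $u_1\neq u_3$,
because $u_1$ is a new crossing and $u_3$ is an old one. So
Lemma~\ref{short:lem} applies. Moving the base of the short finger
down the flank to $x_0$, we see that the result is $\Delta'$. Thus
$\Delta_j\sim\Delta'$. Going along the boundary in the opposite
direction gives $\Delta_{j+1}\sim\Delta'$ in the same way.
\end{proof}

\section{Isotopies of curves in a surface}\label{curves:sec}

An isotopy between two full diagrams may well pass through diagrams
that are not full, or that have small valences. The two lemmas of this
section allow us to avoid such diagrams. The first provides
convenient representatives of an isotopy class.

\begin{lemma}\label{position:lem}
Let $S$ be a compact connected orientable surface. Let $c$ be a
non-empty proper $1$-submanifold meeting every component of
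$\partial S$, and let $c'\subset\Int S$ be a non-empty closed
$1$-submanifold. Let $\gamma\subset\Int S$ be either empty or an arc
that crosses $c$ transversely at least once and has its ends off $c$.
Then $c'$ can be isotoped to be transverse to $c$ in such a way that:
\begin{itemize}
\item $\gamma$ lies in a prescribed component of $c'$;
\item $c\cup c'$ cuts $S$ into discs;
\item each component of $c$ and of $c'$ contains at least five
crossings outside $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Cut $S$ along $c\cup\gamma$. Every boundary circle of every piece
contains a segment of $c$. Hence the pieces can be cut into discs by
disjoint arcs ending at distinct points of $c$. Prolong these arcs
slightly, and assign them to any component of $c'$. For each component
of $c$ and each component of $c'$, choose five further short arcs
crossing the former and assign them to the latter. Assign $\gamma$ as
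prescribed.

In a connected surface, any two ordered families of the same number of
disjoint interior arcs are ambient isotopic. So we can isotope $c'$
until each chosen arc lies in its assigned component, and make it
transverse to $c$ elsewhere. Every component of $c'$ meets $c$, so the
rest of $c'$ only cuts discs into smaller discs.
\end{proof}

The second lemma says that crossings need never be removed before all
the necessary ones have been created.

\begin{lemma}\label{common:lem}
If two diagrams on $F$ differ by an isotopy of $b$, then they can be
transformed by finger moves into the same diagram, up to isotopy of
the pair $(a,b)$.
\end{lemma}

\begin{proof}
Let $\rho$ be an oriented arc transverse to $a\cup b$, missing the
crossings and with its ends off $a\cup b$. The \emph{push along $\rho$}
drags all the strands of $b$ that cross $\rho$ to its terminal point,
as nested fingers in a thin neighbourhood of $\rho$. Dragging the
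strands one at a time, starting with the last, shows that a push is a
composition of finger moves. Every finger move is itself a push. A
push has the form $(a,b)\mapsto(a,\varphi(b))$ with $\varphi$ isotopic
to the identity. Up to isotopy of the pair its result is also
$(\varphi^{-1}(a),b)$, which is obtained by dragging the strands of
$a$ to the initial point of $\rho$.

Consider two pushes of $(a,b)$, along arcs $\rho_1$ and $\rho_2$ that
we may assume to meet transversely and away from $a\cup b$. Write their
results as $(a,\varphi_1(b))$ and $(\varphi_2^{-1}(a),b)$. The arc
$\rho_2$ is transverse to the first diagram, and $\rho_1$ to the
second. Therefore $(\varphi_2^{-1}(a),\varphi_1(b))$ is obtained from
each of them by a single push.

A generic isotopy of $b$ is a sequence of finger moves, their inverses,
and isotopies of the pair. By the previous paragraph, an inverse push
followed by a push can be replaced by a push followed by an inverse
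push. After finitely many replacements all the pushes come first.
\end{proof}

\begin{cor}\label{isotopy:cor}
Two full polygonal structures that differ by an isotopy of $b$ are
equivalent.
\end{cor}

\begin{proof}
By Lemma~\ref{ample:lem} we may assume that both are ample. Now
combine Lemma~\ref{common:lem} with Proposition~\ref{finger:prop}.
\end{proof}

\section{Relating genuine structures by the moves}\label{main:sec}

We can now state our main result. For links $L$ and $L'$ in $N$, let
$|L|$ be the number of components of $L$. Let $c(L,L')$ be the largest
number of components of a sublink of $L$ that is isotopic to a sublink
of $L'$.

\begin{thm}\label{main:thm}
Let $\Delta$ and $\Delta'$ be full protoMom-structures internal on $N$,
with core links $L$ and $L'$. Then they are related by a sequence of
$(1\to2)$-moves and their inverses, in which every structure is full
and genuine. Moreover:
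\begin{enumerate}
\item Let $L=L_0,L_1,\ldots,L_k=L'$ be allowed links, each obtained
from the previous one by adding or deleting a component. Then the
sequence can be chosen to contain exactly $k$ drilling moves (direct
or inverse), with $L_0,\ldots,L_k$ as the successive core links.
\item The least possible number of drilling moves is
$|L|+|L'|-2c(L,L')$.
\end{enumerate}
\end{thm}

We first treat the case $k=0$, and then we show that any knot can be
drilled out by one move.

\subsection{Structures on the same submanifold}

\begin{prop}\label{fixed:prop}
Any two full protoMom-structures on the same $M$ are related by sliding
moves and their inverses.
\end{prop}

\begin{proof}
Let $\Delta$ be any handle structure on $M$ with at least one
$1$-handle. By~\eqref{euler:eq} it also has a $2$-handle. By
Lemma~\ref{position:lem}, an isotopy of $b$ makes it full and
polygonal. By Corollary~\ref{isotopy:cor} the equivalence class of the
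result depends only on $\Delta$, and we denote it by $[\Delta]$. We
will prove that $[\Delta]$ is the same for all $\Delta$. This suffices,
because by Lemma~\ref{excess:lem} we may assume that the two given
structures are polygonal.

\medskip\noindent
(1) \emph{A slide of $2$-handles does not change $[\Delta]$.} Let the
slide be along an arc $y$. Apply Lemma~\ref{position:lem} with $c=b$,
$c'=a$, and $\gamma$ a slight prolongation of $y$. We get a full
polygonal representative in which $y$ is an $a$-edge on a curve of
valence at least $3$. By Lemma~\ref{slide:lem} the slide gives an
equivalent polygonal structure, which is therefore full.

In view of Theorem~\ref{RS:thm}(2), the class $[\Delta]$ depends only
on the system $A$ of $1$-handles of $\Delta$. We write it as $[A]$.

\medskip\noindent
(2) Let $\gamma\subset F$ be an arc with its ends in $\Sigma\times\{1\}$,
away from the $1$-handles. Let $H_\gamma$ be the $1$-handle whose core
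is obtained by pushing the interior of $\gamma$ off $F$, to the side of
the $2$-handles. \emph{We claim that $[A\cup\{H_\gamma\}]=[A]$.} An
isotopy of $\gamma$ fixing its ends does not affect $H_\gamma$, so we
may assume that $\gamma$ crosses $a$ transversely at least twice.
Apply Lemma~\ref{position:lem} with $c=a$ and $c'=b$. We get a full
polygonal representative of $[A]$ in which $\gamma$ lies on a
$b$-curve. The ends of $\gamma$ are then joined by a diagonal of the
corresponding $2$-handle, and this diagonal is parallel to $\gamma$.
Subdividing along it gives an equivalent full polygonal structure
whose $1$-handles are $A\cup\{H_\gamma\}$.

\medskip\noindent
(3) A stabilization adds $H_\gamma$ for a short arc $\gamma$, so it
preserves the class. A slide of $a$-curves amounts to sliding a foot
of a $1$-handle $H_1$ over another one, $H_2$. Let $H_1'$ be the
resulting handle and $A'$ the resulting system. Then $H_1'=H_\gamma$,
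where $\gamma$ runs along $H_1$, along the path of the foot, and along
$H_2$. The cores of $H_1$, $H_2$, $H_1'$ are the sides of a triangle.
Hence $A\cup\{H_1'\}$ is also obtained from $A'$ by the operation
in~(2), using an arc that runs along $H_1'$ and $H_2$. This gives
$[A]=[A\cup\{H_1'\}]=[A']$.

\medskip\noindent
The conclusion now follows from Theorem~\ref{RS:thm}.
\end{proof}

\subsection{Changing the core link}

\begin{lemma}\label{drill:lem}
Let $L$ be an allowed link and let $K\subset\Int N\setminus L$ be a
knot. There is a full protoMom-structure with core link $L$ that admits
a drilling move producing the core link $L\cup K$.
\end{lemma}

\begin{proof}
Let $M$ be the submanifold corresponding to $L$, chosen so that $K$ is
in its interior and outside the collar of $\Sigma$. Take a M\"obius
band $B\subset\Int M$ with core $K$, and drag an arc of $\partial B$
to $\Sigma\times\{1\}$, so that $B$ meets the collar in just this arc.
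Let $f$ be the rest of $\partial B$. Let $e$ be a non-separating proper
arc in $B$ with both ends on $\Sigma\times\{1\}$. Cut along $e$, the
band becomes a truncated triangle with sides $e,e,f$. Thickening $e$,
$f$, and this triangle gives two $1$-handles and a $2$-handle $\alpha$
of valence $3$. Since $B$ is one-sided, a strip $y$ along $e$ joins the
two distinct caps $h$ and $h'$ of $\alpha$. The $a$-edge $y$ and a
chord of $\alpha$ form a knot isotopic to the core of $B$.

The rest of $M$ is a connected cobordism with both ends non-empty, so
it can be built from $1$- and $2$-handles alone. We put the feet of
these $1$-handles in the lakes, and we keep the attaching curves of
these $2$-handles off the disc $h\cup y\cup h'$. We obtain a handle
structure on $M$ in which $\alpha$ has valence $3$ and $y$ is an
$a$-edge joining its two sides. By~\eqref{euler:eq} there are
$b$-curves other than $\alpha$.

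A thin neighbourhood $U$ of $\alpha\cup y$ in $F$ is a once-punctured
torus, so $S=F\setminus\Int U$ is connected. Apply
Lemma~\ref{position:lem} to $S$, with $c=a\cap S$,
$c'=b\setminus\alpha$, and $\gamma$ empty. The curves $a\cup\alpha$ cut
$U$ into four discs, each meeting $\partial U$ in a single arc. So the
new structure is full, and all its curves other than $\alpha$ have
valence at least $5$. A triangulation of it is full and genuine, and
still contains $\alpha$ and $y$. By Lemma~\ref{move:lem}, the move at
$y$ drills out~$K$.
\end{proof}

\paragraph{Proof of Theorem~\ref{main:thm}}
Let $L_0,\ldots,L_k$ be as in (1). For each $i$, Lemma~\ref{drill:lem}
gives two structures, with core links $L_{i-1}$ and $L_i$, that differ
by one drilling move. By Lemma~\ref{move:lem} both are full.
Proposition~\ref{fixed:prop} connects these pairs to each other, and to
$\Delta$ and $\Delta'$, by sliding moves. This proves~(1).

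Isotope $L'$ so that it shares $c(L,L')$ components with $L$ and is
otherwise disjoint from it. Add to $L$ the missing components of $L'$
one at a time, and then delete those not in $L'$. All these links are
allowed. So (1) gives the first assertion of the theorem, with
$|L|+|L'|-2c(L,L')$ drilling moves. Conversely, in any sequence of
moves the components of $L$ that are never deleted form a sublink
isotopic to a sublink of $L'$. Hence at least $|L|-c(L,L')$ components
are deleted and at least $|L'|-c(L,L')$ are added. This
proves~(2).\finedimo

\paragraph{Hyperbolic structures}
In~\cite{Mom1} one is chiefly interested in structures for which $M$ is
hyperbolic. We call a compact manifold with non-empty boundary
\emph{hyperbolic} if, once its boundary tori are removed, it has a
complete finite-volume hyperbolic metric with geodesic boundary. By
Thurston's theorem~\cite{Thu}, these are the manifolds called excellent
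by Myers. We need three facts about compact connected orientable
$3$-manifolds.
\begin{enumerate}
\item[(H1)] If there are no spheres in the boundary, every non-empty
proper $1$-submanifold is homotopic, with its ends fixed, to one with
hyperbolic exterior~\cite[Theorem 1.1]{Mye}.
\item[(H2)] Suppose that a manifold is cut into hyperbolic pieces by a
proper two-sided surface whose components have negative Euler
characteristic. If the two copies of this surface, and the closure of
their complement in the boundary of the pieces, are incompressible in
the pieces, then the manifold is hyperbolic~\cite[Lemma 2.1]{Mye}.
\item[(H3)] All but finitely many Dehn fillings of a given boundary
torus of a hyperbolic manifold are hyperbolic~\cite{Thu}.
\end{enumerate}
The way we combine them follows Hoffman and
Walsh~\cite[Section 7]{HW}.

\begin{cor}\label{hyp:cor}
If the submanifolds underlying $\Delta$ and $\Delta'$ are hyperbolic,
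then the two structures are related by $(1\to2)$-moves and their
inverses through full genuine structures on hyperbolic submanifolds.
\end{cor}

\begin{proof}
Make $L$ and $L'$ disjoint and set $J=L\cup L'$. If $J$ is empty we
apply Proposition~\ref{fixed:prop}. Otherwise let $V_1,\ldots,V_s$ be
tubular neighbourhoods of the components of $J$, and let $E$ be the
exterior of $J$.

By (H1) there is an arc in $T^2\times[0,1]$, with both ends on
$T^2\times\{0\}$, whose exterior is hyperbolic. By (H3) the exterior
remains hyperbolic after a suitable filling of $T^2\times\{1\}$, and
any such filling turns $T^2\times[0,1]$ into a solid torus. Therefore
each $V_i$ contains a proper arc $t_i$, missing the core, whose
exterior is hyperbolic whether or not the core is also removed. Join
the $t_i$ into a single knot $K$ by arcs in $E$. By (H1) we can choose
these arcs with hyperbolic exterior in $E$.

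For any sublink $J_0\subset J$, the tori $\partial V_i$, each punctured
twice by $K$, cut the exterior of $J_0\cup K$ into hyperbolic pieces.
The boundary curves of these punctured tori are non-separating in the
boundary of the pieces, which is incompressible. So (H2) applies, and
the exterior of $J_0\cup K$ is hyperbolic. Now use
Theorem~\ref{main:thm}(1) for the following sequence: add $K$ to $L$,
add the components of $L'$, delete those of $L$, and delete $K$.
\end{proof}

\subsection{Removing the fullness hypothesis}

Genuine structures that are not full exist on every $M$. To get one,
stabilize a full structure and make a finger move between the two new
curves, which disconnects $a\cup b$. By Lemma~\ref{move:lem}, no
sequence of $(1\to2)$-moves relates it to a full structure. The
M-moves are enough to remove this obstruction.

\begin{thm}\label{nonfull:thm}
Any two non-empty protoMom-structures internal on $N$ are related,
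through genuine structures, by $(1\to2)$-moves, their inverses, and
admissible M-moves.
\end{thm}

The empty structure must be excluded, since it admits none of the
moves.

\begin{proof}
By Theorem~\ref{main:thm} it suffices to decrease $d(\Delta)$ whenever
it is positive. By Lemmas~\ref{excess:lem} and~\ref{ample:lem} we may
replace $\Delta$ by an ample polygonal structure with the same value of
$d$, with distinguished component $\Gamma$. Some lake $\lambda$
adjacent to $\Gamma$ is not a disc, for otherwise $\Gamma$ and the
adjacent lakes would fill the connected surface $F$. Let $x$ be a
$b$-edge of $\Gamma$ with a shore $x^+$ on $\lambda$, and let $x^-$ be
its other shore.

Consider four consecutive shores $x^-,y,z,w$. If necessary, separate
the ends of $y$ by a diagonal, replace $x$ by its part adjacent to
$y$, and relabel. Then $x$ and $z$ lie on distinct curves. By
Lemma~\ref{short:lem}, the short finger move along an arc $\eta$ from
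$x^-$ to $w$ gives $\Delta_\eta\sim\Delta$. The disc cut off by $\eta$
does not have $x^+$ on its boundary, because $z\neq x^+$. Hence there
is a non-separating arc $\eta'$ in $\lambda$, from $x^+$ to an
$a$-shore, that is disjoint from $\eta$. The structure
$\Delta_{\eta'}$ is polygonal, and
$d(\Delta_{\eta'})=d(\Delta)-1$. We claim that suitable triangulations
of $\Delta_\eta$ and $\Delta_{\eta'}$ differ by one admissible M-move.

Take a subarc of $x$ containing the initial points of $\eta$ and
$\eta'$. In both structures subdivide along the diagonal $H$ joining
the ends of this subarc. This cuts off triangles $\tau$ and $\tau'$
containing the fingers. Triangulate the remaining polygons in the same
way in both structures, which then differ only in $\tau$ and $\tau'$.

Both triangles arise from the curve $\tau_0$ that runs along the subarc
and once over $H$, by finger moves towards opposite sides of $\tau_0$.
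Shifting $\tau'$ slightly to the side of $\eta'$ therefore makes it
disjoint from $\tau$. The two curves then cobound an annulus that
misses the other $b$-curves, and they are adjacent along $H$. So in the
triangulation of $\Delta_\eta$ the curve $\tau'$ bounds a disc in the
lateral boundary, made of this annulus and a cap of $\tau$. Replacing
$\tau$ by $\tau'$ is thus an M-move, and it changes $M$ only by an
isotopy. Both structures are genuine, which completes the proof.
\end{proof}

We finally recover the main theorem of~\cite{Per}, with no assumption
of fullness.

\begin{cor}\label{weak:cor}
Any two non-empty weak protoMom-structures internal on $N$ are related
by admissible M- and C-moves.
\end{cor}

\begin{proof}
By Lemma~\ref{move:lem} and Theorem~\ref{nonfull:thm}, it is enough to
make a non-empty weak structure genuine by M- and C-moves. If a
$1$-handle has valence $0$, a C-move along an arc running along it and
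back raises its valence to $2$. So assume that all valences are
positive.

Let $e$ be a $1$-handle of valence $1$, let $\alpha$ be the triangle
meeting it, with sides $e,p,q$, and let $h$ be a cap of $\alpha$. Make
the C-move along an arc parallel to the sides $q,e$ of $h$. It adds a
$1$-handle $p'$ and a triangle with sides $e,p',q$, whose cap facing
$h$ we call $h_1$. Next make the C-move along an arc parallel to the
sides $e,p'$ of $h_1$. It adds a $1$-handle $q'$ and a triangle with
sides $e,p',q'$, whose cap facing $h_1$ we call $h_2$.

The caps $h_1$ and $h_2$ are joined by strips along $e$ and $p'$, with
a bigon lake between these strips, and $h_1$ is joined to $h$ by a
strip along $q$. All these pieces form a disc. The boundary of its
neighbourhood passes along $e,p,q'$, and runs next to $\alpha$ along
$e$. The M-move that replaces $\alpha$ by a $2$-handle along this curve
preserves $M$ up to isotopy, because the disc contains only one cap of
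$\alpha$. Afterwards $e$ has valence $3$, the new $1$-handles have
valence $2$, and all other valences are as before. Repeating this, we
reach a genuine structure.
\end{proof}

\begin{rem}
Theorem~\ref{main:thm} gives the exact number of drilling moves, but
our proof gives no bound on the number of sliding moves, since it uses
the Reidemeister--Singer theorem qualitatively. Also, in
Corollary~\ref{hyp:cor} hyperbolicity refers only to the manifolds
$M$. We do not claim that the intermediate handles can be made
geodesic in a hyperbolic metric on $N$.
\end{rem}

\end{document}
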